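\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Red}{\operatorname{Red}}
\newcommand{\A}{\mathcal A}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\title[Blocked words and Garside shadow automata]{Blocked words and Garside shadow automata in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter groups, Garside shadows, weak order, reduced words, automata, cone types}
\subjclass[2020]{Primary 20F55; secondary 20F10, 68Q45}

\begin{document}

\begin{abstract}
In this article, we give a short proof of a theorem of Hohlweg, Nadeau and Williams: the automaton of a Garside shadow $B$ in a Coxeter system $(W,S)$ accepts exactly the reduced words. The proof rests on one observation: if an element of $W$ prevents a word from being a reduced continuation, then so does one of its prefixes in $B$. We use nothing about the projection onto $B$ except its definition, and we never compute the state reached by a word. We then show that this observation characterizes the join-closed subsets of $W$ for which the theorem holds.
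\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this article, we simplify the proof of the main theorem of C.~Hohlweg, P.~Nadeau and N.~Williams~\cite{HNW16}. That theorem provides automata for the language $\Red(W,S)$ of reduced words of a Coxeter system $(W,S)$, built from the length function $\ell$ and the right weak order $\leq_R$. Our general references are~\cite{BB05} for Coxeter groups and~\cite{Sa09} for automata.

\smallskip

Following M.~Dyer and C.~Hohlweg~\cite{DH16}, call $B\subseteq W$ a {\em Garside shadow} if it contains $S$, the join of each of its bounded subsets, and the suffixes of each of its elements. Every $w\in W$ then has a greatest prefix in $B$, namely
\[
\pi_B(w):=\bigvee\{b\in B\mid b\leq_R w\}.
\]

\begin{defi}[{\cite[Definition~1.1]{HNW16}}]\label{def:automaton}
The deterministic automaton $\A_B(W,S)$ has alphabet $S$ and the following data:
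\begin{itemize}
\item its states are the elements of $B$, and each of them is final;
\item it starts at the identity $e$;
\item it has a transition $x\xrightarrow{s}\pi_B(sx)$ for each $x\in B$ and $s\in S$ with $\ell(sx)>\ell(x)$.
\end{itemize}
\end{defi}

\begin{thm}[{\cite[Theorem~1.2]{HNW16}}]\label{thm:Main}
For every Garside shadow $B$ in $(W,S)$, the language recognized by $\A_B(W,S)$ is $\Red(W,S)$. In particular, a finite Garside shadow yields a finite deterministic automaton for $\Red(W,S)$.
\end{thm}

We prove Theorem~\ref{thm:Main} in \S\ref{se:Auto}. In \S\ref{se:Join}, which is not needed for the proof, we determine the other join-closed sets for which the conclusion holds.

\smallskip

The regularity of $\Red(W,S)$ for finite $S$ goes back to the work of B.~Brink and R.~Howlett on small roots~\cite{BH93}; see~\cite[\S4.8]{BB05}. Small roots also give the existence of finite Garside shadows~\cite{DH16}, which is a separate matter from Theorem~\ref{thm:Main}. P.~Przytycki and Y.~Yau~\cite{PrY24} later showed that the smallest Garside shadow gives the minimal automaton, as conjectured in~\cite{HNW16}.

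The proof in~\cite{HNW16} keeps track of the letters {\em already read}. From the order properties of $\pi_B$, it derives that $\pi_B$ preserves left descent sets and that
\begin{equation}\label{eq:head}
\pi_B(sw)=\pi_B(s\pi_B(w))\qquad\text{if }\ell(sw)>\ell(w).
\end{equation}
This is the analog of the law obeyed by head functions in Garside theory~\cite[\S3]{DDM13}. Iterating~\eqref{eq:head} identifies the state reached by $s_1\cdots s_k$ as $\pi_B(s_k\cdots s_1)$, and an induction then gives the two inclusions of languages. J.~Parkinson and Y.~Yau~\cite{PaY22} recover the theorem from their theory of regular partitions. For the partition of $W$ into the fibers of $\pi_B$, their two axioms amount again to the preservation of descents and to~\eqref{eq:head}.

We keep track instead of the letters {\em still to be read}. Say that $w$ {\em blocks} the word $s_1\cdots s_k$ if $\ell(s_k\cdots s_1w)<k+\ell(w)$. A few lines show that a word blocked by $w$ is blocked by a prefix of $w$ lying in $B$ (Proposition~\ref{prop:Block}). So the projection in Definition~\ref{def:automaton} has no effect on which words are blocked, and the theorem follows. This one proposition, in which $\pi_B$ does not appear, replaces Propositions~2.5, 2.6 and~2.8 and Corollary~2.10 of~\cite{HNW16}. The identity~\eqref{eq:head} is not used even implicitly: in \S\ref{sse:Example} the same argument applies to an automaton for which \eqref{eq:head} is false.

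The statement of Proposition~\ref{prop:Block} is known in the language of cone types. It says that $w^{-1}$ and $\pi_B(w)^{-1}$ have the same cone type, which can be deduced from the results of~\cite{HNW16} or from the theory of gates of~\cite{PaY22}; see~\cite[\S5]{DS25} for the second route. Related minimal obstructions are studied as {\em witnesses} of boundary roots in~\cite{PaY22,Ya24}. Our contribution is to prove the statement directly and to derive the theorem from it. The operation $c\mapsto s(s\vee c)$ that we use is the {\em right complement} of Garside theory, see~\cite{DG14}, and describing a state by the words that can follow it is the classical idea of Myhill and Nerode.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blocked words and Garside shadow automata}\label{se:Auto}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $(W,S)$ is a Coxeter system. Bold letters denote words on $S$, and a word $s_1\cdots s_k$ is {\em reduced} if its product in $W$ has length $k$.

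\subsection{Weak order and blocked words}

We write $v\leq_R w$ if $\ell(w)=\ell(v)+\ell(v^{-1}w)$. In this case $v$ is a {\em prefix} of $w$ and $v^{-1}w$ is a {\em suffix} of $w$. Every subset of $(W,\leq_R)$ that has an upper bound has a least one, its {\em join}~\cite[\S3.2]{BB05}; this fact is already part of the definition of $\pi_B$.

The only other fact we need about Coxeter groups is that $\ell(sw)=\ell(w)\pm1$ for $s\in S$ and $w\in W$~\cite[\S1.4]{BB05}. The sign is negative exactly when $s\leq_R w$, and positive exactly when $s\leq_R sw$.

\begin{defi}
An element $w\in W$ {\em blocks} the word $\bu=s_1\cdots s_k$ if
\[
\ell(s_k\cdots s_1w)<k+\ell(w).
\]
\end{defi}

No element blocks the empty word. Since inversion preserves length, $e$ blocks exactly the words that are not reduced. Moreover, for $v,w\in W$ and $s\in S$:
\begin{gather}
v\leq_R w\ \text{ and }\ v\text{ blocks }\bu\quad\Longrightarrow\quad w\text{ blocks }\bu;\label{eq:up}\\
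w\text{ blocks }s\bu\quad\Longleftrightarrow\quad s\leq_R w\ \text{ or }\ sw\text{ blocks }\bu.\label{eq:rec}
\end{gather}
Indeed, \eqref{eq:up} follows from $\ell(s_k\cdots s_1w)\leq\ell(s_k\cdots s_1v)+\ell(v^{-1}w)$. In~\eqref{eq:rec}, if $s\leq_R w$ then $\ell(s_k\cdots s_1sw)\leq k+\ell(w)-1$, so both sides hold. If not, both sides say that $\ell(s_k\cdots s_1sw)<k+1+\ell(w)$.

\subsection{Garside shadows and proof of Theorem~\ref{thm:Main}}

\begin{prop}\label{prop:Block}
Let $B$ be a Garside shadow. If $w\in W$ blocks a word, then some prefix $b\in B$ of $w$ blocks that word.
\end{prop}

\begin{proof}
We use induction on the number of letters, for all $w$ at once. The empty word is never blocked, so suppose that $w$ blocks $s\bu$. If $s\leq_R w$, then $b=s$ works by~\eqref{eq:rec}.

Otherwise $s\leq_R sw$, and $sw$ blocks $\bu$ by~\eqref{eq:rec}. By induction, some prefix $c\in B$ of $sw$ blocks $\bu$. As $sw$ bounds $s$ and $c$, we may define $b\in W$ by
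\[
sb=s\vee c,\qquad\text{so that}\qquad s\leq_R sb\leq_R sw.
\]
Then $b$ lies in $B$, being a suffix of $s\vee c\in B$. Subtracting $1$ from both sides of $\ell(sw)=\ell(sb)+\ell(b^{-1}w)$ gives $b\leq_R w$. Finally, $c\leq_R sb$, so $sb$ blocks $\bu$ by~\eqref{eq:up}, and $b$ blocks $s\bu$ by~\eqref{eq:rec}.
\end{proof}

Say that a state $x$ of $\A_B(W,S)$ {\em rejects} a word if no path starting at $x$ is labeled by that word. All states being final, the automaton accepts exactly the words that $e$ does not reject.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Any prefix $b\in B$ of $w$ satisfies $b\leq_R\pi_B(w)\leq_R w$. So $w$ and $\pi_B(w)$ block the same words, by Proposition~\ref{prop:Block} and~\eqref{eq:up}. For $x\in B$, we may therefore rewrite~\eqref{eq:rec} as
\[
x\text{ blocks }s\bu\quad\Longleftrightarrow\quad s\leq_R x\ \text{ or }\ \pi_B(sx)\text{ blocks }\bu.
\]
By Definition~\ref{def:automaton}, the same recursion holds with ``rejects'' in place of ``blocks''. The empty word is neither blocked nor rejected, so each state rejects exactly the words that it blocks. For the state $e$, these are the words that are not reduced.
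\end{proof}

\begin{remark}
The proof does not require $B$ or $S$ to be finite. It describes the language accepted from every state, whereas the proof in~\cite{HNW16} describes the state reached by every reduced word.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Join-closed sets and their automata}\label{se:Join}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we show that Proposition~\ref{prop:Block} is exactly what Theorem~\ref{thm:Main} requires of $B$, and that~\eqref{eq:head} is not required. Call $B\subseteq W$ {\em join-closed} if it contains $e$ and the join of each of its bounded subsets. This is enough to define $\pi_B$ and $\A_B(W,S)$.

\subsection{A converse}

\begin{prop}\label{prop:Converse}
For a join-closed set $B\subseteq W$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\A_B(W,S)$ recognizes $\Red(W,S)$;
\item if $w\in W$ blocks a word, then some prefix $b\in B$ of $w$ blocks that word.
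\end{enumerate}
In particular, both conditions hold if $B$ contains a Garside shadow.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:Main} shows that (b) implies (a). Since (b) passes to larger sets, the last assertion follows from Proposition~\ref{prop:Block}.

For the converse, we first claim that if $x\in B$ is a prefix of $y\in W$ and $y$ does not block $s_1\cdots s_k$, then this word labels a path from $x$ to a prefix of $s_k\cdots s_1y$. This is clear for $k=0$. For $k>0$, we know from~\eqref{eq:rec} that $s_1\not\leq_R y$ and that $s_1y$ does not block $s_2\cdots s_k$. Hence $s_1\not\leq_R x$, and the transition $x\xrightarrow{s_1}\pi_B(s_1x)$ exists. Left multiplication by $s_1$ lengthens both $x$ and $y$, so $\pi_B(s_1x)\leq_R s_1x\leq_R s_1y$. The claim follows by induction.

Now assume (a), let $w$ block $\bu$, and choose a reduced word $\bv$ for $w^{-1}$. By the claim with $x=y=e$, the word $\bv$ labels a path from $e$ to a prefix $b\in B$ of $w$. The word $\bv\bu$ is not reduced, so $b$ rejects $\bu$ by~(a). The claim with $x=y=b$ then shows that $b$ blocks $\bu$.
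\end{proof}

\begin{remark}
Containing a Garside shadow is also necessary, but this relies on deeper results. Partition $W$ according to the set of blocked words; the classes are the {\em cone type parts} of~\cite{PrY24}. Each part has a least element for $\leq_R$~\cite[Theorem~1]{PaY22}, and these least elements form a Garside shadow $\Gamma$; see~\cite[Theorem~1.4]{PrY24} and the paragraph after it. If (b) holds and $g\in\Gamma$, then $\pi_B(g)$ is a prefix of $g$ in the same part as $g$. So $g=\pi_B(g)$, and $\Gamma\subseteq B$.
\end{remark}

\subsection{An example in rank three}\label{sse:Example}

Let $S=\{r,s,t\}$, where $r$ and $s$ commute and $rt$ and $st$ have infinite order. Thus $W$ is the free product of $\{e,r,s,rs\}$ and $\{e,t\}$. Put
\[
C=\{e,r,s,rs,t\}\qquad\text{and}\qquad B=C\cup\{st,rst\}.
\]
By the normal form in a free product, a bounded subset of $C$ is bounded by $rs$ or by~$t$, and $C$ contains all prefixes and suffixes of these two elements. So $C$ is a Garside shadow. Likewise, a bounded subset of $B$ is bounded by one of $t$, $st$ and $rst$, whose prefixes all lie in $B$. So $B$ is join-closed, and $\A_B(W,S)$ recognizes $\Red(W,S)$ by Proposition~\ref{prop:Converse}.

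However, \eqref{eq:head} fails for $w=rt$, since $\pi_B(sw)=rst$ while $\pi_B(s\pi_B(w))=rs$. Accordingly, the reduced words $tsr$ and $trs$, which represent the same element, lead to different states:
\[
e\xrightarrow{\ t\ }t\xrightarrow{\ s\ }st\xrightarrow{\ r\ }rst,
\qquad\qquad
e\xrightarrow{\ t\ }t\xrightarrow{\ r\ }r\xrightarrow{\ s\ }rs.
\]
Here the state reached is not a function of the element read, as it is for the automata of~\cite{HNW16} and for those of regular partitions~\cite{PaY22}. Each state still rejects exactly the words that it blocks.

\end{document}
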